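# Plug-and-Play Quasi-Newton Methods on the Optimal Parameter Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plug-and-Play (PnP) forward–backward methods seek a fixed point of $(I-\nabla g)\circ(I-\nabla f)$, where $f$ is a fidelity term and $I-\nabla g$ is a gradient-step denoiser. The quasi-Newton method of Tan, Mukherjee, Tang and Schönlieb requires the Lipschitz constants $L_f,L_g$ of both gradients to be below 1, and is proved superlinear only under an unverified Dennis–Moré condition. We give a quasi-Newton method that converges whenever $1/L_f+1/L_g>1$, and show that this range is optimal. Inside it, the method reaches residual $\varepsilon$ in $\mathcal O(\mu^{-1/2}\varepsilon^{-2})$ denoiser calls, where $\mu$ measures the distance to the boundary, and we prove a matching lower bound. Convergence is Q-superlinear at every nondegenerate limit and, for Hölder continuous Hessians, at non-isolated limits satisfying an error bound. Nothing is assumed about the quasi-Newton matrices. The local rate is governed by the singular values of the denoiser's Jacobian rather than by the dimension.

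## 1. Introduction

Suppose an image $x\in\mathbb R^n$ is to be recovered from noisy measurements $y$ of $Ax$. Variational methods add a regularizer to a fidelity term such as $f(x)=\frac\lambda2\|Ax-y\|^2$. Plug-and-Play methods [2] instead alternate steps on $f$ with a denoiser $D$. With forward–backward splitting and a gradient-step denoiser [3], the reconstruction is a fixed point of
$$T=D\circ(I-\nabla f),\qquad D=I-\nabla g. \tag{1.1}$$
Throughout, the step size and the weight $\lambda$ are absorbed into $f$.

Tan, Mukherjee, Tang and Schönlieb [1] compute such fixed points by a quasi-Newton method, PnP-MINFBE. Their main result assumes $L_f<1$, $L_g<1$, a semialgebraic $\mathcal C^2$ potential $g$, and search directions bounded by a multiple of the residual. It gives residuals of order $1/\sqrt k$ and convergence of bounded iterates. Superlinear convergence needs in addition a positive definite Hessian at the limit and the Dennis–Moré condition. They note that they cannot verify this condition, that $L_f<1$ restricts $\lambda$, and that trained denoisers can violate $L_g<1$.

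This work determines how far these hypotheses can be removed. We construct a method that computes the same fixed points whenever
$$\frac1{L_f}+\frac1{L_g}>1,\qquad\text{equivalently}\qquad \mu:=1-\frac{L_fL_g}{L_f+L_g}>0. \tag{1.2}$$
Thus $L_g\le1$ allows every $\lambda$, and $L_f\le1$ allows every Lipschitz gradient-step denoiser. Both constants may also exceed 1. When (1.2) fails, fixed points need not exist. When $\mu<0$, finding one can take exponentially many calls even if its existence is guaranteed.

Our method needs no hypothesis on its directions or matrices. For injective $A$ it converges Q-superlinearly from every starting point, for almost every $y$ (Corollary 3.4).

### 1.1. Definitions and Notations

For $F\in\mathcal C^1$ and symmetric matrices $M_1,M_2$, we write $M_1\preceq\nabla^2F\preceq M_2$ if $F-\frac12\langle\cdot,M_1\cdot\rangle$ and $\frac12\langle\cdot,M_2\cdot\rangle-F$ are convex. If $-KI\preceq\nabla^2F\preceq KI$, then $\nabla F$ is $K$-Lipschitz. If also $F\ge0$, then $\|\nabla F\|^2\le2KF$.

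A *call* is one evaluation of $g$ and $D$ at a point. A fixed point $x$ is *nondegenerate* if $I-T'(x)$ is invertible. A sequence converges *Q-superlinearly* to $u_*$ if $\|u^{k+1}-u_*\|=o(\|u^k-u_*\|)$. Singular values are listed in decreasing order and padded with zeros.

**Definition 1.1** (KL property [31]). A $\mathcal C^1$ function $S$ is *Kurdyka–Łojasiewicz (KL)* at $u_*$ if there are $\varepsilon_0>0$ and a continuous concave $\psi$ on $[0,\varepsilon_0)$, with $\psi(0)=0$ and continuous $\psi'>0$ on $(0,\varepsilon_0)$, such that
$$\psi'(S(u)-S(u_*))\,\|\nabla S(u)\|\ge1$$
for all $u$ near $u_*$ with $0<S(u)-S(u_*)<\varepsilon_0$.

Semialgebraic functions and real-analytic functions are KL everywhere.

### 1.2. Plug-and-Play Methods

Hurault et al. show that for $L_g<1$ the denoiser is the proximal map of a function $\phi$, so that fixed points of $T$ are critical points of $f+\phi$ [4]. Later work proves convergence of the iteration of $T$ for $L_f<(L_g+2)/(L_g+1)$, and of Douglas–Rachford splitting for every $L_f$ under a further restriction on $L_g$ [5]. Parenti et al. reach every $L_f$ for all $L_g<1$, using an inner loop and a merit function built from averaged upper bounds [6]. Pritchard and Parhi obtain guarantees through the architecture of the denoiser [8].

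Roy and Gautam add Broyden directions to PnP Davis–Yin splitting. They prove superlinear convergence at a strong local minimizer, provided the matrices stay bounded [7].

The analysis in [1] rests on the forward–backward envelope [9], which extends to compositions of two gradient maps when one is affine [10]. Without convexity assumptions, we know of no earlier guarantee for $L_f,L_g>1$, and no earlier description of the exact range.

### 1.3. Quasi-Newton Methods

The classical route to superlinear convergence is the Dennis–Moré condition [11]. Explicit rates are known for strongly convex objectives [12, 13, 14], and for regularized SR1 methods under the KL property [15]. The dimension enters them directly, or through quantities such as a Frobenius norm or a sparsity pattern. Non-isolated minima are treated in [16], assuming superlinear directions, and in [22], using exact Jacobians.

Our update is the symmetric update of Powell [17], applied along the direction used in the adjoint Broyden method [18]. That method has R-order above one at nonsingular roots [19]. We add a cyclic coordinate probe, as in [20, 14]. The new ingredient is a perturbation-stable determinant inequality. It carries the singular-value bounds known for Krylov methods on linear systems [21] over to nonlinear, possibly singular problems.

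In Section 2 we recast the fixed-point problem as a saddle problem and develop the two steps of the method. Section 3 states the algorithm and proves its convergence. Section 4 proves the lower bounds.

## 2. Saddle Quasi-Newton

The following assumption is in force in Sections 2 and 3.

**Assumption 2.1.** $f\in\mathcal C^2$, $g\in\mathcal C^1$, and $f+g$ is bounded below. There are known constants $\chi\ge1$ and $L_f,L_g>0$ satisfying (1.2) such that
$$-\chi L_fI\preceq\nabla^2f\preceq L_fI,\qquad-\chi L_gI\preceq\nabla^2g\preceq L_gI.$$

For $\chi=1$ these are Lipschitz bounds. Only the upper bounds enter (1.2), so every monotone Lipschitz gradient-step denoiser qualifies with $L_g=1$. We put $K=1+\chi$.

### 2.1. The Saddle Function

Let $a=L_f/(L_f+L_g)$, $b=1-a$ and $c=(L_f+L_g)^{-1/2}$. For $u=(w,p)\in\mathbb R^{2n}$ define
$$x=Xu=cw-bp,\qquad z=Zu=cw+ap,\qquad S(u)=f(x)+g(z)-\tfrac12\|p\|^2. \tag{2.1}$$
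Note that $p=z-x$.

**Proposition 2.2.** *The following hold.*

i. *$-\operatorname{diag}\big(\chi I,(1+\chi(1-\mu))I\big)\preceq\nabla^2S\preceq\operatorname{diag}(I,-\mu I)$. In particular $\nabla S$ is $K$-Lipschitz.*

ii. *$X$ maps the critical points of $S$ bijectively onto the fixed points of $T$. Moreover $\|x-T(x)\|^2\le C_0\|\nabla S(u)\|^2$, where $C_0=(2+\chi L_g)^2(1+L_f+L_g)$.*

iii. *If $g\in\mathcal C^2$ and $u$ is critical, then $\nabla^2S(u)$ is invertible if and only if $x$ is nondegenerate.*

*Proof.* **(i).** Since $aL_g=bL_f=1-\mu$, the cross terms cancel in
$$L_f\|Xu\|^2+L_g\|Zu\|^2=\|w\|^2+(1-\mu)\|p\|^2.$$
Now apply Assumption 2.1.

**(ii).** Put $R_1=\nabla f(x)+z-x$ and $R_2=x-D(z)$. Differentiating (2.1) gives
$$R_1=(a/c)\nabla_wS-\nabla_pS,\qquad R_2=(b/c)\nabla_wS+\nabla_pS.$$
Hence $\nabla S(u)=0$ exactly when $z=x-\nabla f(x)$ and $x=D(z)$. The estimate follows from $x-T(x)=R_2+D(z)-D(z-R_1)$, since $D$ is $(1+\chi L_g)$-Lipschitz.

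**(iii).** The kernel of the derivative of $(R_1,R_2)$ is given by $\dot z=(I-\nabla^2f(x))\dot x$ and $\dot x=D'(z)\dot z$. $\square$

Condition (1.2) therefore makes $S$ strongly concave in $p$. The role of the objective is played by
$$P(w)=\max_pS(w,p)\ \ge\ S(w,0)=(f+g)(cw).$$

### 2.2. Averaged Majorants

We cannot evaluate $P$, but we can bound it from above. A *majorant* is a function $Q\ge S$ of the form
$$Q(w,p)=\text{const}+\tfrac12\|w-\bar w\|^2-\tfrac\mu2\|p-\bar p\|^2.$$
Convex combinations of majorants are majorants. By Proposition 2.2(i), $0\preceq\nabla^2(Q-S)\preceq KI$. For the same reason, one call at $u$ produces the majorant
$$Q_u(w',p')=S(u)+\langle\nabla S(u),(w',p')-u\rangle+\tfrac12\|w'-w\|^2-\tfrac\mu2\|p'-p\|^2.$$
Define the *gap* and the *merit* of a pair $(u,Q)$ by
$$\Gamma(u,Q)=Q(w,\bar p)-S(u),\qquad V(u,Q)=S(u)+2\Gamma(u,Q).$$
Then $\Gamma\ge0$ and $V\ge P(w)$. The analogue of the forward–backward envelope is
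$$\Psi(u):=V(u,Q_u)=S(u)+\|\nabla_pS(u)\|^2/\mu.$$

The next step combines Nesterov's estimate sequences [23], in the form of quadratic averaging [24], with a gradient step on the merit. Set
$$\theta=\sqrt{\frac{\mu}{2K+4}},\qquad\kappa=\frac\theta{26K}\ge\frac{\sqrt\mu}{52K^{3/2}}.$$
Given $(u,Q)$, put
$$\begin{gathered}p'=p+\frac{2\theta(1-\theta)}{1-2\theta^2}(\bar p-p),\qquad u'=(w,p'),\\ Q^+=(1-\theta)Q+\theta Q_{u'},\qquad u^+=u'-\frac{\nabla_uV(u',Q^+)}{K+2}.\end{gathered} \tag{2.2}$$

**Lemma 2.3.** *$V(u^+,Q^+)\le V(u,Q)-\kappa\|\nabla S(u)\|^2$. If $V(u,Q)\le\Psi(u)$, then also $\|u^+-u\|\le4\|\nabla S(u)\|/\sqrt\mu$.*

*Proof.* Write $U=Q(w,\bar p)$, $\Gamma=\Gamma(u,Q)$ and $\nabla S(u')=(G_w,G_p)$. Completing the square gives
$$\max Q^+(w,\cdot)\le(1-\theta)U+\theta S(u')+\theta(1-\theta)\langle G_p,\bar p-p'\rangle+\frac{\theta^2}{2\mu}\|G_p\|^2.$$
Concavity in $p$ gives $-S(u')\le-S(u)+\langle G_p,p-p'\rangle$. We have $\theta<\frac12$, and the choice of $p'$ means that
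$$2\theta(1-\theta)(\bar p-p')+(1-2\theta)(p-p')=0.$$
Therefore
$$V(u',Q^+)=2\max Q^+(w,\cdot)-S(u')\le V(u,Q)-2\theta\Gamma+\frac{\|G_p\|^2}{2K+4}.$$

The function $V(\cdot,Q^+)$ has Hessian at most $(K+2)I$. Its gradient at $u'$ is $(h,-G_p)$, where $h=2(1-\theta)\nabla_wQ(u)-(1-2\theta)G_w$. The gradient step in (2.2) thus gives
$$V(u^+,Q^+)\le V(u,Q)-2\theta\Gamma-\frac{\|h\|^2}{2K+4}. \tag{2.3}$$

It remains to compare the last two terms with $\|\nabla S(u)\|^2$. Since $\Gamma=(Q-S)(u)+\frac\mu2\|p-\bar p\|^2$, we have
$$\|\nabla(Q-S)(u)\|\le\sqrt{2K\Gamma},\qquad\|p'-p\|\le2\theta\|\bar p-p\|\le2\sqrt{\Gamma/(K+2)}.$$
Hence $\|\nabla S(u')-\nabla S(u)\|\le2\sqrt{K\Gamma}$, and so $\|h-\nabla_wS(u)\|\le5\sqrt{K\Gamma}$. A gradient ascent step in $p$ shows that
$$\|\nabla_pS(u)\|^2\le2K(P(w)-S(u))\le2K\Gamma.$$
Altogether $\|\nabla S(u)\|^2\le2\|h\|^2+52K\Gamma$. Multiplying by $\kappa$ and comparing with (2.3) proves the first claim.

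The same bounds give $\|u^+-u\|\le\|\nabla S(u)\|+4\sqrt\Gamma$. If $V(u,Q)\le\Psi(u)$, then $\Gamma\le\|\nabla S(u)\|^2/(2\mu)$, which proves the second claim. $\square$

### 2.3. Updating the Jacobian

The Hessian of $f$ is known, so only the symmetric Jacobian of $D$ has to be learned. Suppose that for unit vectors $e$ we can compute an estimate $Y(e)$ of this Jacobian applied to $e$. With $\Pi=I-ee^\top$, Powell's update is
$$\operatorname{Up}(B,e)=\Pi B\Pi+Y(e)e^\top+eY(e)^\top-\langle Y(e),e\rangle ee^\top.$$
For $t>0$ we measure errors by
$$\mathcal L_t(E)=\tfrac12\log\det(I+E^\top E/t^2)\ge0,$$
which is an increasing function of each singular value of $E$.

**Lemma 2.4.** *Let $B,J$ be symmetric and suppose $\|Y(v)-Jv\|\le\omega$ for all unit vectors $v$. Let $e$ be a unit vector, $E=J-B$ and $E^+=J-\operatorname{Up}(B,e)$.*

i. *$\|E^+-\Pi E\Pi\|\le2\omega$, and $\mathcal L_t(E^+)\le\mathcal L_t(E)+2\log(1+\omega/t)$.*

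ii. *If $Y(d)-Bd=\rho e$ for a unit vector $d$, then*
$$\mathcal L_t(E^+)+\tfrac12\log(1+\rho^2/t^2)\le\mathcal L_t(E)+4\log(1+\omega/t).$$

*Proof.* We first show that, for any matrix $E$ and any $F$ of rank at most one,
$$\mathcal L_t(E+F)\le\mathcal L_t(E)+\log(1+\|F\|/t). \tag{2.4}$$
The quantity $\exp\mathcal L_t(E)$ is the $n$-volume spanned by the columns of $\binom{E/t}{I}$. Adding $F$ to $E$ multiplies this matrix on the left by $I+\Theta$, where $\Theta=\left(\begin{smallmatrix}0&F/t\\0&0\end{smallmatrix}\right)$ has rank at most one. The largest singular value of $I+\Theta$ is at most $1+\|F\|/t$, and by Weyl's inequality the others are at most 1. This proves (2.4).

**(i).** With $h=Je-Y(e)$ we have $E^+=\Pi E\Pi+he^\top+e(\Pi h)^\top$. Projections do not increase singular values, so (2.4) gives the claim.

**(ii).** Let $E'=E+(Y(d)-Jd)d^\top$, so that $E'd=\rho e$. Put $N=t^2I+(\Pi E')^\top\Pi E'$ and $v=E'^\top e$. Then
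$$t^2I+E'^\top E'=N+vv^\top,\qquad Nd=t^2d,\qquad\langle v,d\rangle=\rho.$$
Since $d$ is an eigenvector of the positive definite matrix $N$,
$$\frac{\det(N+vv^\top)}{\det N}=1+\langle v,N^{-1}v\rangle\ge1+\frac{\rho^2}{t^2}.$$
Hence $\mathcal L_t(\Pi E'\Pi)+\frac12\log(1+\rho^2/t^2)\le\mathcal L_t(E')$. Now $E'$ differs from $E$ by one rank-one term of norm at most $\omega$, and $E^+$ differs from $\Pi E'\Pi$ by three such terms. Apply (2.4) four times. $\square$

## 3. PnP-SQN: The Algorithm and Its Convergence

**Algorithm 1 (PnP-SQN).** Choose $u^0$, a symmetric $B_0$ (for example $0$) and $\eta>0$. Set $Q_0=Q_{u^0}$, $\ell_0=1$ and $\eta_k=\eta/(k+1)^2$. For $k=0,1,\dots$:

1. Set $x^k=Xu^k$, $z^k=Zu^k$ and $r_k=\|\nabla S(u^k)\|$. Stop if $r_k=0$. Put $\varrho_k=\min\{\ell_kr_k,\eta_k\}$.
2. Form $M_k=X^\top\nabla^2f(x^k)X+Z^\top(I-B_k)Z-\operatorname{diag}(0,I)$, and compute
$$s^k\in\operatorname*{argmin}_{\|s\|\le\varrho_k}\|\nabla S(u^k)+M_ks\|,\qquad v^k=\nabla S(u^k)+M_ks^k,\qquad\hat u^k=u^k+s^k.$$
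3. Compute $(u^+,Q^+)$ from $(u^k,Q_k)$ by (2.2). Let $(u^{k+1},Q_{k+1})$ be a pair of least merit among $(u^+,Q^+)$, $(u^+,Q_{u^+})$ and $(\hat u^k,Q_{\hat u^k})$.
4. Let $Y(d)=(D(z^k+\varrho_kd)-D(z^k))/\varrho_k$. Take unit vectors parallel to $Zs^k$ and $Zv^k$ (any unit vector is parallel to $0$). Let $d$ be the one with larger $\|Y(d)-B_kd\|$, and write $Y(d)-B_kd=\rho_ke$ with $\rho_k\ge0$ and $\|e\|=1$. Set $B_{k+1}=\operatorname{Up}(\operatorname{Up}(B_k,e),e_i)$, where $e_i$ is the coordinate vector with $i=1+(k\bmod n)$.
5. Set $\ell_{k+1}=\ell_k+1$ if $\|v^k\|>\ell_k(\rho_k+r_k^{1/\ell_k})r_k$, and $\ell_{k+1}=\ell_k$ otherwise.

An iteration makes seven calls, and Step 2 makes none. If the algorithm stops, $x^k$ is a fixed point, so we assume from now on that it does not. Write $V_k=V(u^k,Q_k)$. Step 3 ensures that
$$S(u^k)\le V_k\le\Psi(u^k),\qquad V_{k+1}\le\Psi(\hat u^k). \tag{3.1}$$

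**Theorem 3.1** (Global convergence). *Under Assumption 2.1, with $\Delta=\Psi(u^0)-\inf P$, the following hold.*

i. *$V_{k+1}\le V_k-\kappa r_k^2$, and every cluster point of $(u^k)$ is critical for $S$.*

ii. *For all $k\ge1$,*
$$\min_{i<k}\|x^i-T(x^i)\|^2\le\frac{52K^{3/2}C_0\,\Delta}{\sqrt\mu\;k}.$$

iii. *If $f+g$ is coercive, the iterates are bounded.*

iv. *If $S$ is KL at a cluster point $u_*$, then $u^k\to u_*$ with finite length. In particular $x^k$ converges to a fixed point of $T$.*

*Proof.* **(i), (ii).** Lemma 2.3 gives the decrease. Since $V_k\ge\inf P$, we get $\kappa\sum_kr_k^2\le\Delta$. Now apply Proposition 2.2(ii).

**(iii).** The inequality $(f+g)(cw^k)\le V_0$ bounds $w^k$. Strong concavity gives $\mu\|p^k\|\le r_k+\|\nabla_pS(w^k,0)\|$, which bounds $p^k$.

**(iv).** See Appendix A. $\square$

The proof uses only $\|s^k\|\le\eta_k$, so it also covers truncated L-BFGS steps. If $L_g<1$ and $\chi=1$, the limit is a critical point of the objective $f+\phi$ of [1].

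For the local analysis let $g\in\mathcal C^2$, let $u_*$ be a cluster point, and write
$$x_*=Xu_*,\quad z_*=Zu_*,\quad S_*=S(u_*),\quad J_*=D'(z_*),\quad M_*=\nabla^2S(u_*).$$

**Assumption 3.2.**

(a) There are $c_0,\delta_0>0$ such that every $u$ with $\|u-u_*\|\le2\delta_0$ lies within $c_0\|\nabla S(u)\|$ of a critical point $\bar u$ with $S(\bar u)\le S_*$.

(b) There are $M\ge0$ and $\alpha\in(0,1]$ such that, for all $x,z$,
$$\|\nabla^2f(x)-\nabla^2f(x_*)\|\le M\|x-x_*\|^\alpha,\qquad\|\nabla^2g(z)-\nabla^2g(z_*)\|\le M\|z-z_*\|^\alpha.$$

Part (a) holds if $x_*$ is nondegenerate, but it also allows non-isolated limits. When $S$ is KL at $u_*$, the condition $S(\bar u)\le S_*$ is automatic nearby, and (a) is the usual local error bound.

Since the Hessians are bounded, (b) need only be checked locally. It holds for $\mathcal C^3$ functions and, by the Łojasiewicz inequality, for semialgebraic $\mathcal C^2$ functions.

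**Theorem 3.3** (Superlinear convergence). *Let Assumption 2.1 hold, let $g\in\mathcal C^2$, and let $u_*$ be a cluster point.*

i. *If $x_*$ is nondegenerate, then $B_k\to J_*$ and $u^k\to u_*$ Q-superlinearly.*

ii. *Under Assumption 3.2, $u^k\to u_*$ Q-superlinearly. Moreover $\|u^{k+n+1}-u_*\|=\mathcal O(\|u^k-u_*\|^{1+\beta})$ for some $\beta>0$.*

iii. *Under Assumption 3.2, let $k_0\ge0$ be such that $\|u^k-u_*\|\le\delta_0$ and $\eta_k\le\delta_0$ for all $k\ge k_0$. Let $\sigma_j$ be the singular values of $J_*-B_0$. Then for $m\ge\max\{k_0,1\}$,*
$$\|u^m-u_*\|\le C^m\prod_{j=1}^m\big(\sigma_j+e^{-\sqrt m}\big), \tag{3.2}$$
*where $C$ depends only on $L_f,L_g,\chi,\eta,c_0,\delta_0,M,\alpha$ and $k_0$.*

For example, $\sigma_j\le j^{-s}$ gives the bound $(C'/m^s)^m$, with $C'$ depending only on $C$ and $s$.

*Proof.* In every case Assumption 3.2(a) holds. For $\|u-u_*\|\le2\delta_0$, the bound $\nabla^2S\preceq I$ gives $S(u)\le S(\bar u)+\frac12\|u-\bar u\|^2$. Hence
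$$\Psi(u)-S_*\le c_1\|\nabla S(u)\|^2,\qquad c_1=c_0^2/2+1/\mu.$$
In particular $S$ is KL at $u_*$. So $u^k\to u_*$ and $\Delta_k:=V_k-S_*\downarrow0$.

Below, $C$ denotes constants with the dependence stated in (iii). For $k\ge k_0$, (3.1) and Theorem 3.1(i) give
$$\kappa r_k^2\le\Delta_k-\Delta_{k+1}\le\Delta_k\le c_1r_k^2,\qquad\Delta_{k+1}\le c_1\|\nabla S(\hat u^k)\|^2. \tag{3.3}$$
With $\tau=(1-\kappa/c_1)^{1/2}$ it follows that
$$r_j\le C\tau^{j-k}r_k\quad(j\ge k\ge k_0),\qquad r_{k_0}\le K\delta_0. \tag{3.4}$$
Since $\ell_k\le k+1$, there is $k_1$ with $k_0\le k_1\le C$ such that $r_k\le1$ and $\varrho_k=\ell_kr_k$ for $k\ge k_1$. Write $E_k=J_*-B_k$.

**(i).** At iteration $k$, Lemma 2.4 applies with $J=J_*$ and an error $\omega_k\to0$, because $D'$ is continuous. By Lemma 2.4(i),
$$E_{k+n}=A_kE_kA_k^\top+o(1),$$
where $A_k$ is a product of $2n$ projections $I-ee^\top$ whose vectors $e$ include all coordinate vectors.

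A vector whose norm is preserved by $A_k$ is fixed by every factor, and so is zero. Such products form a compact set, so $\sup_k\|A_k\|<1$. Hence $E_k\to0$, $\rho_k\to0$ and $M_k\to M_*$.

As $M_*$ is invertible and $\|v^k\|\le r_k$, we have $\|s^k\|=\mathcal O(r_k)$. If $\ell_k\to\infty$, the step $-M_k^{-1}\nabla S(u^k)$ is eventually feasible, and then $v^k=0$. Otherwise $\ell_k$ is eventually constant, and Step 5 gives $\|v^k\|=o(r_k)$. In both cases $\nabla S(\hat u^k)=o(r_k)$, so $r_{k+1}=o(r_k)$ by (3.3). Finally, $\|u^k-u_*\|$ is comparable to $r_k$.

**(ii).** We first show that $\ell_k$ is bounded. By Lemma 2.3 and (3.4), for $k\ge k_0$,
$$\|u^k-u_*\|+\varrho_k\le C\sum_{j\ge k}(j+1)r_j\le C(k+1)r_k\le C\sqrt{r_k}.$$
By Assumption 3.2(b), Lemma 2.4 therefore applies with $J=J_*$ and error $Cr_k^{\alpha/2}$. Likewise $\|\nabla^2S-M_*\|\le Cr_k^{\alpha/2}$ on the ball of radius $\varrho_k+c_0r_k$ about $u^k$. We have
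$$M_k-M_*=X^\top(\nabla^2f(x^k)-\nabla^2f(x_*))X+Z^\top E_kZ,$$
so the choice of $\rho_k$ in Step 4 gives
$$\|(M_k-M_*)v\|\le C(\rho_k+r_k^{\alpha/2})\|v\|\qquad\text{for }v\in\{s^k,v^k\}. \tag{3.5}$$

Suppose $k\ge k_1$ and $\ell_k\ge c_0$. Let $\bar u$ be the critical point given by Assumption 3.2(a) for $u^k$. Then $\bar s=\bar u-u^k$ is feasible in Step 2, and the optimality of $s^k$ gives $\langle v^k,M_k(\bar s-s^k)\rangle\ge0$. Thus
$$\|v^k\|^2\le\langle v^k,\nabla S(u^k)+M_*\bar s\rangle+\langle(M_k-M_*)v^k,\bar s\rangle.$$
Using $\nabla S(\bar u)=0$ in the first term and (3.5) in the second, we obtain
$$\|v^k\|\le C_1(\rho_k+r_k^{\alpha/2})r_k,\qquad C_1\le C.$$
So $\ell_k$ cannot increase once $k\ge k_1$ and $\ell_k\ge\max\{c_0,C_1,2/\alpha\}$. Hence $\ell_k\le\bar\ell$ for all $k$, for some $\bar\ell$ with $2/\alpha\le\bar\ell\le C$. Put $\beta=1/\bar\ell$.

All steps with $k\ge k_0$ now have length at most $Cr_k$. Therefore $\|u^k-u_*\|$, $r_k$ and $\sqrt{\Delta_k}$ are comparable up to factors $C$.

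Call $k$ *regular* if $k\ge k_1$ and $\ell_{k+1}=\ell_k$. At most $C$ indices are not regular. For regular $k$, Step 5 and (3.5) give $\|\nabla S(\hat u^k)\|\le C(\rho_k+r_k^\beta)r_k$. By (3.3),
$$\sqrt{\Delta_{k+1}}\le C(\rho_k+r_k^\beta)\sqrt{\Delta_k}. \tag{3.6}$$

Let $\omega_k=C\tau^{\beta k}$, with $C$ so large that $\omega_k$ bounds the finite-difference error for all $k\ge0$ and bounds $r_k^\beta$ for $k\ge k_0$. This is possible by (3.4) and the boundedness of $D'$. Applying Lemma 2.4 to the two updates in Step 4 gives
$$\mathcal L_t(E_{k+1})+\tfrac12\log(1+\rho_k^2/t^2)\le\mathcal L_t(E_k)+6\log(1+\omega_k/t). \tag{3.7}$$
Summing with $t=1$ shows that $E_k$ is bounded and $\sum_k\log(1+\rho_k^2)<\infty$. Thus $\rho_k\to0$, and (3.6) gives Q-superlinear convergence.

For large $k$, take $t=r_k^\beta$. At iterations $j=k,\dots,k+n$, both $r_j^\beta$ and the finite-difference error are $\mathcal O(t)$, so (3.7) holds there with $\mathcal O(t)$ in place of $\omega_j$. Summing gives
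$$\prod_{j=k}^{k+n}(\rho_j+t)=\mathcal O\big(t^{n+1}e^{\mathcal L_t(E_k)}\big)=\mathcal O(t).$$
With (3.6), this proves the second claim.

**(iii).** Take $t=\sigma_m+e^{-\sqrt m}$. Let $J-B_0$ be the spectral truncation of $J_*-B_0$ to its $m$ eigenvalues of largest modulus. Then $\|J-J_*\|\le t$, so (3.7) holds with $J-B_k$ in place of $E_k$ and $\omega_k+t$ in place of $\omega_k$. Summing over $k<m$ gives
$$\prod_{k<m}(1+\rho_k^2/t^2)^{1/2}\le\prod_{j\le m}(1+\sigma_j/t)\prod_{k<m}(2+\omega_k/t)^6.$$
Because $\omega_k$ is geometric and $1/t\le e^{\sqrt m}$,
$$\sum_{k\ge0}\log(1+\omega_k/t)\le C(1+\sqrt m)^2\le Cm.$$

For regular $k$, the factor in (3.6) is at most $Ct(1+\rho_k^2/t^2)^{1/2}(1+\omega_k/t)$. For the other indices we use the monotonicity of $\Delta_k$, the bound $\Delta_{k_0}\le C$, and $1\le te^{\sqrt m}$. Multiplying gives
$$\sqrt{\Delta_m}\le C^mt^m\prod_{j\le m}(1+\sigma_j/t)=C^m\prod_{j\le m}(t+\sigma_j).$$
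Since $\sigma_m\le\sigma_j$ for $j\le m$, this is (3.2). $\square$

For injective forward operators, no hypothesis on the iterates or their limit remains.

**Corollary 3.4.** *Let $f=\frac\lambda2\|A\cdot-y\|^2$ with $A$ injective and $\lambda>0$. Let $g\in\mathcal C^2$ be bounded below, and suppose the Hessian bounds of Assumption 2.1 hold with (1.2). Then for Lebesgue-almost every $y$, and every initialization, Algorithm 1 either stops at a fixed point or converges to one Q-superlinearly.*

*Proof.* The fixed points are the points $D(z)$ with $G(z)=\lambda A^\top y$, where $G=\nabla g+\lambda A^\top AD$ is $\mathcal C^1$. At such a point,
$$\det G'(z)=\det\big(I-(I-\lambda A^\top A)D'(z)\big)=\det\big(I-T'(D(z))\big).$$
By Sard's theorem the critical values of $G$ form a null set. Since $A^\top$ is onto, all fixed points are nondegenerate for almost every $y$. As $f+g$ is coercive, a cluster point exists, and Theorem 3.3(i) applies. $\square$

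## 4. Computational Complexity

We now show that the range and both rates are optimal. Methods know $f$ completely and access $g$ through calls.

For $L_f>1$ put $L_*=L_f/(L_f-1)$, so that (1.2) reads $L_g<L_*$. In Sections 4.1 and 4.2 we split $x=(x',x'')$ into two blocks and take the inpainting fidelity $f(x)=\frac{L_f}2\|x''\|^2$. Then
$$x-T(x)=\nabla g(z)-L_*(0,z''),\qquad z=(x',(1-L_f)x''). \tag{4.1}$$

### 4.1. Outside the Range

We use the following theorem of Bernasconi et al. [30]. Consider functions $F:[0,1]^d\times[0,1]^d\to[-1,1]$ with $F$ and $\nabla F$ 1-Lipschitz. Call $(v',v'')$ *$\varepsilon_0$-stationary* if, for all $i$ and all $t\in[0,1]$,
$$-\partial_{v'_i}F\cdot(t-v'_i)\le\varepsilon_0,\qquad\partial_{v''_i}F\cdot(t-v''_i)\le\varepsilon_0.$$
For some $\varepsilon_0=d^{-\mathcal O(1)}$, finding such a point takes $2^{d^{\Omega(1)}}$ queries to $F$ and $\nabla F$ in the worst case.

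**Theorem 4.1.** *Suppose (1.2) fails, so that $L_f>1$ and $L_g\ge L_*$.*

i. *There are nonnegative strongly convex quadratics $f,g$, with $L_f$- and $L_g$-Lipschitz gradients, for which $T$ has no fixed point.*

ii. *Let $L_g>L_*$ be fixed. There is a class of coercive $g$ with $L_g$-Lipschitz gradient, each having a fixed point of norm $n^{\mathcal O(1)}$, on which reaching a residual $n^{-\mathcal O(1)}$ takes $2^{n^{\Omega(1)}}$ calls in the worst case.*

*Proof.* **(i).** For $n=1$, $f=L_fx^2/2$ and $g=L_*(z-1)^2/2$, we have $T(x)=x+L_*$.

**(ii).** Let $\varsigma(t)=1/(1+e^{-t})$ act coordinatewise. Put $\gamma=\varepsilon_0^2/8$, $\vartheta=\min\{1,(L_g-L_*)/2\}$ and
$$g=\tfrac{L_*}2\|z''\|^2+\vartheta\,\Xi,\qquad\Xi(z)=F(\varsigma(z))+\tfrac\gamma2(\|z'\|^2-\|z''\|^2).$$
Since $\nabla\Xi$ is 2-Lipschitz, $\nabla g$ is $L_g$-Lipschitz, and $g$ is coercive. By (4.1) the residual equals $\vartheta\|\nabla\Xi(z)\|$. As $\|\nabla(F\circ\varsigma)\|\le1$, Brouwer's theorem gives a zero of $\nabla\Xi$ with $\|z\|\le1/\gamma$.

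Suppose the residual is at most $\vartheta\gamma$. Let $t$ be a coordinate of $z'$, and let $G$ be the corresponding partial derivative of $F$ at $\varsigma(z)$. Then $|\varsigma'(t)G+\gamma t|\le\gamma$.

If $G\ge0$, then $t\le1$, so $\varsigma(t)\le4\varsigma'(t)$. The violation of stationarity in this coordinate is
$$\varsigma(t)G\le\min\{4\gamma(1+|t|),e^t\}\le\varepsilon_0,$$
as one sees by separating $t\ge-1/\varepsilon_0$ from $t<-1/\varepsilon_0$. The case $G<0$ and the block $z''$ are symmetric. Hence $\varsigma(z)$ is $\varepsilon_0$-stationary, and each call costs one query to $F$ and $\nabla F$. $\square$

### 4.2. The Global Rate

The factor $\mu^{-1/2}$ is familiar from lower bounds for the gradient of the primal function in nonconvex–strongly-concave minimax problems [25, 26]; see [27] for recent work on other stationarity measures. Here we need an instance of the form (1.1) that is hard for the fixed-point residual itself. We use the chain technique of [28, 29], with links made from smoothed maxima as in [32].

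Call $G\in\mathcal C^1(\mathbb R^d)$ a *chain* if $\partial_iG$ vanishes for all $i>j$ whenever coordinates $j,\dots,d$ of the argument vanish.

**Lemma 4.2** (cf. [28, 29]). *Let $G$ be a chain, and assign each of its coordinates to a coordinate block of $\mathbb R^n$ of dimension at least $2d$. Consider a deterministic method making fewer than $d$ calls. There is a matrix $U$ with orthonormal columns, lying in the assigned blocks, such that the method's output on $G(U^\top\cdot)$ is orthogonal to the last column.*

*Proof.* Choose column $j$ orthogonal to the earlier columns and to the first $j$ query points. The answer to query $j$ then depends only on the first $j$ columns. When the method stops, choose the remaining columns orthogonal to all queries and to the output. $\square$

**Theorem 4.3.** *There is an absolute constant $c'>0$ with the following property. Let $L_f>1$, $0<\mu\le c'/L_*^2$ and $\varepsilon^2\le c'\mu\Delta$, and let $n$ be large enough. Every deterministic method needs at least*
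$$\frac{c'}{L_*}\cdot\frac{\Delta}{\sqrt\mu\,\varepsilon^2}$$
*calls to reach $\|x-T(x)\|\le\varepsilon$, on some instance satisfying Assumption 2.1 with $\chi=1$ and $\Psi(0)-\inf P\le\Delta$.*

For fixed $L_f$ this matches Theorem 3.1(ii) in $\varepsilon$, $\Delta$ and $\mu$ as $L_g\uparrow L_*$.

*Proof.* Put $\delta=1/130$ and $N=\lfloor L_*^{-1}\sqrt{\delta/(2\mu)}\rfloor\ge1$. Then
$$L_*-L_g=\frac{\mu(L_f+L_g)}{L_f-1}\le L_*^2\mu\le\frac\delta{2N^2}. \tag{4.2}$$
In particular $L_g>0.99$.

*The link.* Let $\gamma_j=1-j/(2N)$ for $1\le j\le N$. For $\xi\in\mathbb R$ and $\zeta\in\mathbb R^N$ define
$$W(\xi,\zeta)=\max_{\nu\in\mathbb R_+^N}\Big\{F\xi-\frac{\langle\nu,\zeta\rangle}{\sqrt N}-\frac{F^2}2-\frac{\|\nu\|^2}{2N}-\Lambda^2\Big\},$$
where $F=\sum_j\gamma_j\nu_j$ and $\Lambda=\sum_j\nu_j$.

The function $W$ is convex. So is
$$\tfrac12\|(\xi,\zeta)\|^2-W=\min_{\nu\ge0}\Big\{\tfrac12\big\|(\xi-F,\ \zeta+\nu/\sqrt N)\big\|^2+\Lambda^2\Big\}.$$
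Hence $0\preceq\nabla^2W\preceq I$. At the unique maximizer, $\nabla W=(F,-\nu/\sqrt N)$ and
$$\nu_j/N=\big(\gamma_j(\xi-F)-\zeta_j/\sqrt N-2\Lambda\big)_+. \tag{4.3}$$
We need three properties.

(a) If $\zeta_j\ge\sqrt N\xi_+$ for all $j$, then $\nu=0$ and $W=0$. This is clear from the definition.

(b) If $\zeta_{j-1}=\zeta_j=0$, then $\nu_j=0$. Otherwise (4.3) gives $\xi-F>2\Lambda$, and then $\nu_{j-1}>(\xi-F)/2>\Lambda$, which is impossible.

(c) $\partial_\xi W\ge\frac1{13}(\xi-2\zeta_N/\sqrt N)_+$. This follows from (4.3) with $j=N$, using $0\le\nu_N/N\le\Lambda\le2F$.

*The chain.* Order the variables as $\xi_1,\zeta^1,\dots,\xi_H,\zeta^H$, with $\zeta^i\in\mathbb R^N$. Put $t_0=1$, $t_i=\zeta^i_N/\sqrt N$, and
$$\Phi=\sum_{i=1}^H\Big[\frac\delta2\big(\xi_i^2-(\xi_i+t_{i-1})_+^2\big)+\frac{(\xi_i-1)_+^2}{26}-W(\xi_i,\zeta^i)-\frac{\delta\|\zeta^i\|^2}{2N^2}\Big].$$
By (a) and (b), $G=\frac{L_*}2\|\zeta\|^2+\frac12\Phi$ is a chain in $d=H(N+1)$ variables. Inspecting the terms gives
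$$-(1+3\delta)I\preceq\nabla^2\Phi\preceq\operatorname{diag}\big((\delta+\tfrac1{13})I_\xi,\ -\delta N^{-2}I_\zeta\big).$$
By (4.2), $-L_gI\preceq\nabla^2G\preceq L_gI$.

Suppose $t_H=0$, and let $i$ be the first index with $t_i<\frac14$. By (c),
$$\partial_{\xi_i}\Phi\le-\delta t_{i-1}+\frac{(\xi_i-1)_+}{13}-\frac{(\xi_i-2t_i)_+}{13}\le-\frac\delta4. \tag{4.4}$$

Next, given $\xi$, take $\zeta^i_j=\sqrt N(\xi_i)_+$ for all $i,j$. By (a), and since $s^2\le2(s-1)_+^2+2$ for $s\ge0$,
$$\sup_\zeta\Phi\ge\sum_{i=1}^H\Big[\frac{(\xi_i-1)_+^2}{26}-\frac{5\delta}2(\xi_i)_+^2\Big]-\delta\ge-H. \tag{4.5}$$

*The instance.* Suppose the method makes fewer than $d$ calls. Let $g=G(U^\top\cdot)$ be given by Lemma 4.2, with the $\xi$ coordinates in the first block and the $\zeta$ coordinates in the second. At the output $x$, the point $z$ of (4.1) has $t_H=0$. By (4.1) and (4.4), $\|x-T(x)\|\ge\delta/8$.

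To bound $P(w)$, choose $p$ with zero first block. Then $x'=z'$, and $z''$ can be any vector. Since
$$\tfrac{L_f}2\|x''\|^2-\tfrac12\|x''-z''\|^2\ge-\tfrac{L_*}2\|z''\|^2,$$
(4.5) gives $P\ge-H$. Also $g(0)\le0$ and $\|\nabla g(0)\|\le1$, so $\Psi(0)\le1/\mu$.

To make $g$ bounded below, add $\frac3{10}\sum_i(|\xi_i|-R)_+^2$ to $G$, with $R$ exceeding the norms of all queries and of the output. This suffices because $\frac35$ and $L_*$ both exceed $(1+3\delta)/2$. The Hessian bounds persist, $P$ does not decrease, and the run, the residual and $\Psi(0)$ are unchanged.

Finally, use $\vartheta^2G(\cdot/\vartheta)$ in place of $G$ throughout, with $\vartheta=16\varepsilon/\delta$ and $H=\lfloor\Delta/(2\vartheta^2)\rfloor$. The residual is then at least $2\varepsilon$. For small $c'$ we have $H\ge1$ and
$$\Psi(0)-\inf P\le\vartheta^2(H+1/\mu)\le\Delta.$$
So at least $H(N+1)$ calls are needed, which is the stated bound. $\square$

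### 4.3. The Local Rate

**Proposition 4.4.** *Let $\frac12\ge\sigma_1\ge\sigma_2\ge\dots\ge0$, $n\ge2m+2$ and $f=0$. Consider a deterministic method making $m$ calls. There is a denoiser $D(z)=Jz+e$, with $\|e\|=1$ and $J$ symmetric with $j$th singular value at most $\sigma_j$, on which the output satisfies*
$$\|x-x_*\|\ge\prod_{j\le m}(\sigma_{2j}/2).$$

*Proof.* Let $N$ be the square matrix of size $m+1$ with subdiagonal entries $\sigma_{2j}/2$, $1\le j\le m$, and zeros elsewhere. Put $J_0=N+N^\top$. By Weyl's inequality, the singular values of $J_0$ of index $2j-1$ and $2j$ are at most $\sigma_{2j}$.

The function $G(\zeta)=\frac12\langle\zeta,J_0\zeta\rangle+\zeta_1$ is a chain. Take $g=\frac12\|z\|^2-G(U^\top z)$, with $U$ from Lemma 4.2. Then $U^\top x_*=\sum_{i\ge0}J_0^ie_1$, a series with nonnegative entries. Its last coordinate is at least $\prod_{j\le m}(\sigma_{2j}/2)$, while that of $U^\top x$ is zero. $\square$

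On these instances take $L_f=1$, $L_g=2$, $u^0=0$, $B_0=0$ and $\eta=1$. The function $S$ is quadratic and $M_*^{-1}$ is bounded by an absolute constant. Hence (3.2) holds with $k_0=0$ and an absolute $C$. For $\sigma_j=j^{-s}/2$ with $s>0$, the upper and lower bounds both give $\Theta(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ calls to reach accuracy $\varepsilon$, uniformly in large dimension.

## 5. Conclusion

Fixed points of forward–backward PnP with a gradient-step denoiser can be guaranteed, and computed efficiently, on exactly the range $1/L_f+1/L_g>1$. On this range a single quasi-Newton method attains the optimal global complexity. It also converges superlinearly with no assumption on its directions or matrices.

Several limitations remain. The results concern Algorithm 1, and do not show that the L-BFGS scheme of [1] is superlinear. We count denoiser calls but not linear algebra, and for $B_0=0$ the rank of $B_k$ can grow to $4k$. The fidelity must be smooth, and we have not optimized the dependence of $C_0$ on $L_f$. We prove no fast local rate when the error bound fails, and the lower bounds of Sections 4.2 and 4.3 are for deterministic methods. We have not tested the method numerically; a limited-memory version is the natural next step.

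## Appendix A. Convergence under the KL Property

We prove Theorem 3.1(iv) by adapting the argument of [31] to the merit $V_k$.

Since $r_k\to0$, (3.1) along a subsequence converging to $u_*$ shows that $\Delta_k=V_k-S(u_*)$ decreases to $0$. The decrease is strict, so $\Delta_k>0$. With $\psi$ from Definition 1.1, define the concave function
$$\tilde\psi(t)=2\psi(t/2)+2\sqrt{2t/\mu}.$$

Let $u^k$ lie in the KL neighborhood, with $\Delta_k<\varepsilon_0$. We claim that $\tilde\psi'(\Delta_k)\,r_k\ge1$. If $\Delta_k\le2r_k^2/\mu$, the square-root term gives this. Otherwise (3.1) yields
$$\Delta_k/2<S(u^k)-S(u_*)\le\Delta_k,$$
and therefore $\psi'(\Delta_k/2)\ge\psi'(S(u^k)-S(u_*))\ge1/r_k$.

By concavity and Theorem 3.1(i), $\tilde\psi(\Delta_k)-\tilde\psi(\Delta_{k+1})\ge\kappa r_k$. Lemma 2.3 and $\|s^k\|\le\eta_k$ then give
$$\|u^{k+1}-u^k\|\le\frac4{\kappa\sqrt\mu}\big(\tilde\psi(\Delta_k)-\tilde\psi(\Delta_{k+1})\big)+\eta_k. \tag{A.1}$$

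Choose $k$ for which $\|u^k-u_*\|$, $\tilde\psi(\Delta_k)$ and $\sum_{j\ge k}\eta_j$ are all sufficiently small. Summing (A.1) shows by induction that all later iterates stay in the KL neighborhood and that the sequence has finite length. Its limit is the cluster point $u_*$, and $Xu_*$ is a fixed point by Proposition 2.2(ii). $\square$
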